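# A short proof of the Gaussian free field limit for dimers on t-embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chelkak, Laslier and Russkikh proved that dimer height correlations on t-embeddings converge to those of the Gaussian free field if the origami maps tend to zero, the coupling functions are locally bounded, and the correlations are small near the boundary. Their proof rests on a regularity theory for random walks on T-graphs. We give a short proof in which the argument principle replaces that theory. It also shows that their non-degeneracy assumption Exp-Fat is unnecessary.

## 1. The theorem

A *t-embedding* is a tiling of a polygon by finitely many closed convex *faces*, coloured black and white. Every interior edge separates the two colours, and the black angles at each interior vertex sum to $\pi$.

For a black face $b$ and a white face $w$, let $K(b,w)\in\mathbb C$ be their common edge, oriented with $b$ on the right, or $0$ if there is none. The *dimer model* is a random perfect matching of black faces with white faces, with probability proportional to the product of the weights $|K(b,w)|$. We assume that a matching of positive weight exists.

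Let $1_e$ indicate that the two faces along the edge $e$ are matched. The angle condition makes $K$ a Kasteleyn matrix [KLRR]. So $K$ is invertible and, for distinct edges $e_j$ separating $b_j$ from $w_j$, Kenyon's formula [K97] reads
$$\mathbb E[1_{e_1}\cdots 1_{e_n}]=\det\big[K^{-1}(w_j,b_k)\big]_{j,k=1}^n\ \prod_{j=1}^n K(b_j,w_j).\tag{1}$$

The *height fluctuation* $\hbar$ is the centred height function on the vertices. It increases by $1_e-\mathbb E1_e$ along an interior edge $e$ traversed with black on the right.

The angle condition also provides unit complex numbers $\eta_b,\eta_w$ such that every $\eta_b\eta_wK(b,w)$ is real. The *origami map* $\mathcal O$ is the continuous map, defined up to translation and rotation, with
$$d\mathcal O=\eta_w^2\,dz\ \text{ on } w,\qquad d\mathcal O=\bar\eta_b^2\,d\bar z\ \text{ on } b.$$

Let $\Omega$ be a bounded simply connected domain, with Dirichlet Green function $G(x,y)=-\frac1{2\pi}\log|x-y|+O(1)$. Let $G_n(v_1,\dots,v_n)$ be the sum, over all pairings of $1,\dots,n$, of the product of $G(v_j,v_k)$ over the pairs. It is zero for odd $n$.

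**Theorem.** *Let $\mathcal T_m$ be t-embeddings such that each compact subset of $\Omega$ is covered by $\mathcal T_m$ for large $m$. Put $H_{m,n}(v_1,\dots,v_n)=\mathbb E[\hbar_m(v_1)\cdots\hbar_m(v_n)]$. Assume the following.*

**(I)** *$\mathcal O_m\to0$ locally uniformly in $\Omega$.*

**(II)** *For each $\rho>0$ there is $C(\rho)$ such that, for large $m$, $|K_m^{-1}(w,b)|\le C(\rho)$ whenever $w,b$ are $\rho$-away from each other and from $\partial\Omega$.*

**(III)** *For each $n$ and $\varepsilon,\rho>0$ there is $d>0$ such that, for large $m$, $|H_{m,n}(v_1,\dots,v_n)|\le\varepsilon$ whenever $\operatorname{dist}(v_n,\partial\Omega)\le d$ and $v_1,\dots,v_{n-1}$ are $\rho$-away from each other and from $\partial\Omega$.*

*Then, for $n\ge2$, distinct points $v_1,\dots,v_n\in\Omega$ and vertices $v_k^m\to v_k$,*
$$H_{m,n}(v_1^m,\dots,v_n^m)\to\pi^{-n/2}G_n(v_1,\dots,v_n).$$
*The convergence is uniform when the points stay away from each other and from $\partial\Omega$.*

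### Previous results

This is Theorem 1.4 of Chelkak, Laslier and Russkikh [CLR], who make two further assumptions. The first, $\mathrm{Lip}(\kappa,\delta)$, follows from (I) for a suitable scale $\delta$. The second, Exp-Fat, forbids macroscopic clusters of faces that are exponentially thin in $1/\delta$.

Their proof establishes uniform ellipticity for random walks on T-graphs, then crossing estimates for these walks and their time reversals, and then Harnack and Hölder estimates. These leave open the possibility of exponential blow-up, which Exp-Fat excludes. Finally, they identify the limiting coupling function up to a holomorphic factor.

Later work treats maximal surfaces [CLR2] and Tutte embeddings [BCLR], using the same regularity theory and assuming Exp-Fat for the convergence of gradients. The identification of the limiting field was extended to other topologies in [CD] and [B]. I know of no other proof of the theorem in this generality. I was unable to consult the recent related preprint [BLR] and make no comparison with it.

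### What is new

The theorem is proved with no assumption on the shapes of the faces. The proof uses no random walks, no Harnack or Hölder estimates, and no subdivision of faces. It has three main steps.

1. The argument principle gives a Cauchy estimate valid on all scales (Section 3).
2. That estimate gives a discrete Runge theorem. We use it both to pass from (II) to compactness and to find the pole of the coupling function (Sections 4 and 5).
3. A symmetric function cannot have a simple pole on the diagonal. This identifies all cumulants at once, without identifying the coupling function (Section 6).

Beyond the setup above and formula (1), we use only textbook analysis and plane topology.

Several ideas are borrowed. Our t-maps are the primitives of the t-holomorphic functions of [CLR], and the product form in (7) is also theirs. The argument principle is used in [CLR, CLR2] to show that embeddings do not overlap. The Dirichlet problem in Lemma 4 is the one on a T-graph [KS, K08]; related approximation arguments, based on the regularity theory of [CLR], appear in [M, BCLR]. Deducing univalence and gradient bounds from boundary values goes back to Radó, Kneser and Choquet. Computing height correlations by integrating (1) along paths is due to Kenyon [K00], and connected correlations are used in [CD].

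## 2. Conventions and geometry

We usually suppress $m$. All local statements concern fixed relatively compact subsets of $\Omega$ and sufficiently large $m$. Since $\mathcal O$ is an isometry on each face, (I) implies that the faces there have diameter $o(1)$. Let $\mathcal B$ be the union of the black faces. It contains all interior edges and vertices.

We use three symmetries:

- translations and dilations of the plane;
- exchanging the colours and replacing $\mathcal O$ by $\overline{\mathcal O}$;
- for $|\alpha|=1$, the substitution
$$(\eta_w,\eta_b,\mathcal O)\mapsto(\alpha\eta_w,\bar\alpha\eta_b,\alpha^2\mathcal O).\tag{2}$$

By (2), we may assume that $\eta^4\ne1$ on every face.

Put $X(z)=z+\mathcal O(z)$. On a white face, $X$ is an orientation-preserving similarity, so it collapses no edge. On a black face,
$$X=2\bar\eta_b\operatorname{Re}(\eta_bz)+\text{const}.\tag{3}$$
Thus $X(b)$ is a segment, and each of its ends is the image of exactly one vertex of $b$.

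**Lemma 1.** *In any disc $D\Subset\Omega$:*

*(a) If $z$ is interior to a black face $b$ and $p\notin b$, then $|\mathcal O(p)-\mathcal O(z)|<|p-z|$.*

*(b) Each vertex $v$ belongs to exactly one black face $b(v)$ for which $X(v)$ is not an end of $X(b(v))$.*

*Proof.* Let $v$ be a vertex or a point of an edge. For a unit vector $e$, let $\rho(e)=\partial_e\mathcal O(v)/e$, where $\partial_e$ is the one-sided derivative. The function $\rho$ is continuous. It equals $\eta_w^2$ on white sectors and $\bar\eta_b^2\bar e^2$ on black sectors. The black sectors have total angle $\pi$, so $\rho$ goes monotonically once around the unit circle. In particular, a value taken in an open black sector is taken nowhere else.

For (a), let $v$ be the point where $[z,p]$ leaves $b$, and let $e$ be the direction of this segment. Then $-e$ lies in an open black sector, so $\rho(-e)\ne\rho(e)$. The image of $[z,p]$ is therefore a path of length $|p-z|$ that is not straight.

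For (b), $X(v)$ is not an end of $X(b)$ exactly when the level line of $X|_b$ through $v$ enters the interior of $b$. This means that $\rho=-1$ somewhere in the open sector of $b$. Since $\eta_w^2\ne-1$, this happens for exactly one $b$. ∎

## 3. A Cauchy estimate from the argument principle

A *t-map* on a region is a continuous complex function $I$ such that

- on each black face, $I=f(b)\eta_bz+\text{const}$ with $f(b)\in\mathbb R$;
- on each white face, $\operatorname{Im}(\eta_wI)$ is constant.

The t-maps form a real vector space. It contains the constants and the maps
$$L_c=cz+\bar c\,\overline{\mathcal O}\qquad(c\in\mathbb C),$$
for which $f(b)=2\operatorname{Re}(c\bar\eta_b)$. Given $I$, we write $J_c=I-L_c$. For each black face, the values of $c$ for which $J_c$ is constant on it form a line.

A t-map sends each white face into a line. On each black face it is constant or an orientation-preserving similarity. Hence every preimage of a point outside finitely many lines has local degree $+1$. This gives the **argument principle**:

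> If $I$ is a t-map on a closed Jordan domain $\overline U$, then for all $y\notin I(\partial U)$ outside finitely many lines, the winding number of $I(\partial U)$ about $y$ equals $\#I^{-1}(y)$. In particular, winding numbers are never negative.

**Lemma 2.** *Fix discs $D'\Subset D\Subset\Omega$ and let $m$ be large. Let $I$ be a t-map on $D$ and let $R\ge0$. Suppose that, whenever $|c|>R$,*

*(i) the $J_c$-images of distinct black faces contained in $D$ have disjoint interiors;*

*(ii) $J_c$ is not constant on $\mathcal B\cap D'$.*

*Then $I$ is $2R$-Lipschitz on $\mathcal B\cap D'$, for the Euclidean distance.*

*Proof.* Fix a disc $D''$ with $D'\Subset D''\Subset D$. Let $b$ be a black face meeting $D'$, so that $b\subset D''$, and let $z$ be interior to $b$. Let $A$ be the union of the black faces contained in $D$, with the closed set $b$ removed.

By Lemma 1(a), for $p\in A$ the equation
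$$I(p)-I(z)=q\,(p-z)+\bar q\;\overline{\mathcal O(p)-\mathcal O(z)}\tag{4}$$
has a unique solution $q=q(p)$, which is continuous in $p$. Thus $q(p)=c$ if and only if $J_c(p)=J_c(z)$.

*Claim. If $|q(p)|>R$, then $J_{q(p)}$ is constant on every black face $b'\subset D$ containing $p$.*

Differentiating (4) on $b'$ gives
$$dJ_c\big|_{c=q(p)}=(p-z)\,dq+\overline{\mathcal O(p)-\mathcal O(z)}\;d\bar q .$$
If $J_{q(p)}$ is not constant on $b'$, the left side is invertible, and hence so is $dq$. The $q$-image of the interior of $b'$ then contains an open subset of $\{|c|>R\}$. Choose $c=q(p')$ in this subset, with $p'$ interior to $b'$, avoiding the two lines where $J_c$ is constant on $b$ or on $b'$. Then $J_c(p')=J_c(z)$ is interior to both $J_c(b')$ and $J_c(b)$. This contradicts (i) and proves the claim.

Consequently, for $|c|>R$ the set $\{q=c\}$ is open and closed in $A$.

Any two points of $(\mathcal B\cap D'')\setminus b$ can be joined within $A$. Indeed, join them by a polygonal path in $D''\setminus b$, and replace each passage through a white face $w$ by an arc of $\partial w\setminus b$. The latter set is connected because $w\cap b$ is empty, a point or a segment.

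So if $q$ took a value $c$ with $|c|>R$ on $(\mathcal B\cap D'')\setminus b$, then $J_c$ would be constant on that set. By the angle condition, each corner of $b$ belongs to another black face. Hence $J_c$ would take the same constant value on $b$, contradicting (ii).

Therefore $|q|\le R$ on $(\mathcal B\cap D'')\setminus b$, and (4) gives $|I(p)-I(z)|\le2R|p-z|$ there. Letting $p$ tend to a corner of $b$ shows that $|f(b)|\le2R$, so the inequality also holds for $p\in b$. By continuity it holds for every $z\in b$. ∎

For t-maps, "$I_m\to\Phi$" will mean that $I_m-\Phi\to0$ on $\mathcal B$, uniformly on compact sets.

**Lemma 3.** *(a) Fix a disc $B(a,r)\Subset\Omega$. For large $m$, every t-map with $|I|\le M$ on $\overline{B(a,r)}$ is $20M/r$-Lipschitz on $\mathcal B\cap B(a,r/4)$.*

*(b) Let $D\subset\Omega$ be a disc. Suppose that on each disc $D'\Subset D$, for large $m$, the t-maps $I_m$ are defined and uniformly bounded on $\mathcal B\cap D'$. Then a subsequence converges to a holomorphic function $\Phi$ on $D$.*

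*(c) If $I_m\to\Phi$ on $D$, and $p_m,p'_m\in\mathcal B$ both tend to $a\in D$, then*
$$I_m(p'_m)-I_m(p_m)=L_{\Phi'(a)}(p'_m)-L_{\Phi'(a)}(p_m)+o(|p'_m-p_m|).$$

*Proof.* (a) Take $a=0$, and let $m$ be so large that $|\mathcal O|\le r/40$ on the disc. For $|c|>10M/r$ we have
$$|J_c(z)+cz|<|c|r/8.$$
So the image of the circle $|z|=r$ winds once about every point of $J_c(B(0,r/2))$. By the argument principle, (i) of Lemma 2 holds in $B(0,r/2)$. The same inequality shows that $J_c$ separates points at distance at least $r/4$, so (ii) holds in $B(0,r/4)$. Apply Lemma 2.

(b) Truncating the values inside white faces, we may assume that $I_m(w)=I_m(\partial w)$. Then the $I_m$ are locally bounded everywhere. By (a) and the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a locally Lipschitz function $\Phi$.

Suppose that $\Phi$ is differentiable at $a$ with $\bar\partial\Phi(a)\ne0$, and put $c=\partial\Phi(a)$. On a small circle about $a$, the function $\Phi-cz$ has winding number $-1$ about $\Phi(a)-ca$. For large $m$ so does $I_m-L_c$, which contradicts the argument principle. By Rademacher's theorem, $\bar\partial\Phi=0$ almost everywhere. By Weyl's lemma, $\Phi$ is holomorphic.

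(c) Truncate as in (b) and put $c=\Phi'(a)$. The t-map $I_m-L_c-(\Phi(a)-ca)$ is $O(r^2)+o(1)$ on $B(a,r)$. By (a), its Lipschitz constant on $\mathcal B\cap B(a,r/4)$ is $O(r)+o(1)$. Let $m\to\infty$ and then $r\to0$. ∎

## 4. Runge approximation and bounded solutions

**Lemma 4.** *For every entire function $\varphi$ and every disc $D_0\Subset\Omega$, there are t-maps $I_m\to\varphi$ on $D_0$.*

*Proof.* Choose discs $D_0\Subset D\Subset D_1\Subset\Omega$. By avoiding countably many radii, we arrange that for every $m$ the circle $\partial D$ contains no image $X(v)$ of a vertex and is tangent to no segment $X(b)$. Put $U=D_1\cap X^{-1}(D)$. Since $X=z+o(1)$, this set contains any given compact subset of $D$ for large $m$.

*The boundary.* By the choice of $D$, the set $\Gamma=\partial U$ is a finite disjoint union of Jordan curves. They consist of circular arcs in white faces and straight segments in black faces. As we traverse $\Gamma$ with $U$ on the left, $X$ moves counterclockwise along $\partial D$ on the arcs and is constant on the segments. So each component of $\Gamma$ covers $\partial D$.

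On the other hand, $X$ is a t-map with the colours exchanged, and it is close to the identity. By the argument principle in $D_1$, all but finitely many points of $\partial D$ have exactly one preimage. Hence $\Gamma$ is a single Jordan curve, covering $\partial D$ once.

*A Dirichlet problem.* We seek a real function $h$ on $(\mathcal B\cap\overline U)\cup\Gamma$ that equals $\operatorname{Re}\varphi(X)$ on $\Gamma$ and is an affine function of $X$ on each $b\cap\overline U$.

Take the values $h(v)$ at the vertices in $U$ as unknowns. Each end of a segment $X(b)\cap\overline D$ is either a point $\zeta\in\partial D$, to which we give the value $\operatorname{Re}\varphi(\zeta)$, or the image of a unique vertex $v\in b\cap U$, to which we give the value $h(v)$. Interpolate linearly along the segment. By Lemma 1(b), consistency amounts to one linear equation per vertex: $h(v)$ must equal the value interpolated on $b(v)$.

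In any solution, no point $(X(v),h(v))\in\mathbb R^3$ is extreme in the convex hull of the finitely many lifted segments. Hence all extreme points lie over $\partial D$, and
$$(X,h)\in Q:=\operatorname{conv}\{(\zeta,\operatorname{Re}\varphi(\zeta)):\zeta\in\partial D\}\quad\text{on }\mathcal B\cap\overline U.\tag{5}$$
In particular, zero boundary data force $h=0$. The square linear system therefore has a solution. Extend it continuously to $\overline U$.

*The conjugate function.* By (3), $h=f(b)\operatorname{Re}(\eta_bz)+\text{const}$ on each black face. There let $I=f(b)\eta_bz+\text{const}$, with real part $h$. On each white face let $I=\bar\eta_wh/\operatorname{Re}\eta_w$.

Along a common edge, both definitions have increments in $\bar\eta_w\mathbb R$ with the same real part, so their increments agree. Since $\overline U$ is simply connected, adding imaginary constants produces a t-map $I$ on $\overline U$ with $\operatorname{Re}I=h$.

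*Convergence.* Since $\operatorname{Re}L_c=\operatorname{Re}(cX)$, we have $\operatorname{Re}J_c=\operatorname{Re}(\varphi(X)-cX)$ on $\Gamma$. If $|c|$ exceeds a constant depending only on $\varphi$ and $D$, then $\operatorname{Re}(\varphi(\zeta)-c\zeta)$ has exactly two critical points on $\partial D$. Indeed, after normalisation it is $C^2$-close to a shifted cosine.

So the curve $J_c(\Gamma)$ meets a generic vertical line at most twice, and its winding numbers are at most one. By the argument principle, (i) of Lemma 2 holds in every disc contained in $U$.

Fix a disc $D'\Subset D$. By (5), $h$ is bounded independently of $m$, whereas the oscillation of $\operatorname{Re}(cX)$ on $\mathcal B\cap D'$ is at least $|c|$ times the radius of $D'$. So (ii) also holds for $|c|$ above a constant independent of $m$. By Lemma 2, the $I_m$ are uniformly Lipschitz on $\mathcal B\cap D'$.

Choose the imaginary constant so that $\operatorname{Im}(I_m-\varphi)$ vanishes at a vertex tending to the centre of $D$. Then Lemma 3(b) applies. By (5), the graph of $\operatorname{Re}\Phi$ lies in $Q$ for every subsequential limit $\Phi$. The compact set $Q$ has just one point over each $\zeta\in\partial D$. So the harmonic function $\operatorname{Re}\Phi$ has boundary values $\operatorname{Re}\varphi$, and $\Phi=\varphi$. ∎

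A real function $f$ on black faces is a *black solution* in a region if
$$\sum_b f(b)\eta_bK(b,w)=0$$
for every white face $w$ meeting the region. This says that the form $f(b)\eta_b\,dz$ on edges integrates to zero around $w$. Its increments along $\partial w$ lie in $\bar\eta_w\mathbb R$. Hence, in a disc, it has a *primitive* $I$ that extends to a t-map. Conversely, the coefficients of a t-map form a black solution in every smaller disc. *White solutions* are defined by exchanging the colours.

Hypothesis (II) bounds solutions, whereas Lemma 3 needs bounds on their primitives. The next lemma bridges this gap, and it is what replaces Exp-Fat.

**Lemma 5.** *If black solutions $f_m$ are uniformly bounded near a point of $\Omega$, then their primitives have uniformly bounded oscillation on $\mathcal B$ in a smaller neighbourhood.*

*Proof.* After rescaling, $f$ is a solution with $|f|\le1$ in $B(0,7)\Subset\Omega$. Let $I$ be its primitive and put $h=\operatorname{Re}I$. It suffices to bound the oscillation of $h$ on the vertices in $B(0,1)$. Indeed, $I$ is affine on black faces, and (2) with $\alpha=i$ turns $\operatorname{Re}I$ into $\operatorname{Im}I$.

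Fix a vertex $v_0\in B(0,1)$ and a direction $\nu\in\{\pm1,\pm i\}$. By Lemma 4 there is a t-map whose real part satisfies $u=\operatorname{Re}e^{\bar\nu z}+o(1)$ on $\mathcal B\cap B(0,6)$. Put
$$\Psi=400\,u+|X|^2-(h-h(v_0))^2 .$$
On a black face, $u$ and $h$ are affine functions of $X$, and $|dh|\le\frac12|dX|$ by (3). So $\Psi$ is a strictly convex function on the segment $X(b)$.

By Lemma 1(b), we can therefore move from a vertex $v_j$ straight across $b(v_j)$ to a vertex $v_{j+1}$ with $\Psi(v_{j+1})>\Psi(v_j)$. No vertex is repeated, so the path eventually leaves $B(0,5)$. Stop it at its first vertex outside this disc.

Since $e^{-1}\cos1>0.19$, we have $\Psi(v_0)\ge76$. Also $|X|^2\le36$ along the path. Hence
$$(h(v_j)-h(v_0))^2\le400\,u(v_j)-40 .$$
This has two consequences.

- We have $|h-h(v_0)|\le20e^3$ at the vertices, and hence along the whole path.
- We have $u(v_j)\ge0.1$. Writing $\bar\nu z=x+iy$, we get $e^x\cos y>e^{-3}$ along the path. By continuity, the path stays in $\{x>-3,\ |y|<\pi/2\}$. So it ends in $\{x>4\}$.

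Now take two vertices $v,v'\in B(0,1)$. The paths from $v$ with $\nu=\pm1$ together cross the square $[-2,2]^2$ from left to right. The paths from $v'$ with $\nu=\pm i$ cross it from bottom to top. These crossings meet, so $|h(v)-h(v')|\le40e^3$. ∎

## 5. The coupling function

### Chords

Paths along edges may be very long, so we integrate along straight segments instead. A *chord* $s$ of a face is an oriented segment joining two distinct points of its boundary. Write $z_s$ for its initial point, $|s|$ for its length, and $\hat s$ for the counterclockwise boundary arc from its initial to its final point.

Define unit numbers $\beta_s,\omega_s$ as follows. Set $\beta_s=\eta_b$ if the face is a black face $b$, and $\omega_s=\eta_w$ if it is a white face $w$. Determine the other number by the first of the following formulas for the increments along $s$. The second then follows from the definition of $\mathcal O$.
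$$\Delta_s z=\bar\beta_s\bar\omega_s|s|,\qquad \Delta_s\mathcal O=\bar\beta_s\omega_s|s|.\tag{6}$$

Extend arbitrary real functions $f$ on black faces and $g$ on white faces to chords by
$$f(s)\,\bar\omega_s|s|=\int_{\hat s}f(b)\eta_b\,dz,\qquad g(s)\,\bar\beta_s|s|=\int_{\hat s}g(w)\eta_w\,dz .$$
In such integrals, $b$ and $w$ denote the faces along the current edge. The numbers $f(s)$ and $g(s)$ are real linear combinations of nearby values. For a chord of $b$ we have $f(s)=f(b)$, and for a chord of $w$ we have $g(s)=g(w)$. One of the factors $f(b)\eta_b$ and $g(w)\eta_w$ is constant on $\hat s$, so
$$\int_{\hat s}f(b)g(w)\,\eta_b\eta_w\,dz=f(s)g(s)|s|.\tag{7}$$

**Corollary 6.** *Let $f_m$ be uniformly bounded black solutions near a point of $\Omega$. Along a subsequence, uniformly over chords in a smaller neighbourhood,*
$$f_m(s)=2\operatorname{Re}\big(F(z_s)\bar\beta_s\big)+o(1),$$
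*where $F$ is holomorphic. It is the derivative of the limit of the primitives. The same holds for white solutions, with $\omega_s$ in place of $\beta_s$.*

*Proof.* The primitive has increment $f(s)\bar\omega_s|s|$ along $s$. By (6), $L_c$ has increment $2\operatorname{Re}(c\bar\beta_s)\bar\omega_s|s|$. Apply Lemma 5 and Lemma 3(b),(c). ∎

Given a polygonal path $\gamma$ in $\Omega$, move its corners and endpoints to any vertices converging to them. Cut the resulting path $\gamma^m$ into chords $s$, and let $\hat\gamma$ be the concatenation of the arcs $\hat s$. The lengths of the $\gamma^m$ are bounded.

Write $z^{[+]}=z$ and $z^{[-]}=\bar z$. For signs $\sigma,\tau=\pm1$ and continuous $\psi$,
$$\sum_{s\in\gamma^m}\psi(z_s)\,\omega_s^{-\sigma}\beta_s^{-\tau}|s|\ \longrightarrow\ \mathbf 1_{\sigma=\tau}\int_\gamma\psi\,dz^{[\sigma]}.\tag{8}$$
Indeed, by (6) this is a Riemann sum if $\sigma=\tau$. Otherwise the weights are increments of $\mathcal O$ or $\overline{\mathcal O}$. For smooth $\psi$, the sum then tends to zero by summation by parts and (I). Continuous $\psi$ follow by uniform approximation. Approximation by sums of products gives the same rule for several paths and a continuous function of several variables.

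### The limit and its pole

Put $P(w,b)=\bar\eta_w\bar\eta_bK^{-1}(w,b)$. This is the inverse of a real matrix, so it is real. It is a black solution in $b$ away from $w$, and a white solution in $w$ away from $b$. Extend it to chords in each variable, obtaining $P(s,t)$.

**Proposition 7.** *Along a subsequence, uniformly for $(z_s,z_t)$ in compact subsets of $\{(x,y)\in\Omega^2:x\ne y\}$,*
$$P(s,t)=\sum_{\sigma,\tau=\pm1}F^{\sigma\tau}(z_s,z_t)\,\omega_s^{-\sigma}\beta_t^{-\tau}+o(1).\tag{9}$$
*Here $F^{\sigma\tau}(x,y)$ is holomorphic in $(x^{[\sigma]},y^{[\tau]})$, and $F^{-\sigma,-\tau}=\overline{F^{\sigma\tau}}$. The functions*
$$F^{++}(x,y)-\frac1{2\pi i\,(y-x)}\qquad\text{and}\qquad F^{-+}(x,y)$$
*extend across the diagonal, holomorphically in the same variables.*

*Proof.* Give $s$ the label $(z_s,\omega_s)$ and $t$ the label $(z_t,\beta_t)$. Faces have chords in all directions, so both sets of labels become dense in the product of $\Omega$ with the unit circle.

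Apply Corollary 6 to $P(w_m,\cdot)$ and $P(\cdot,b_m)$ for arbitrary sequences of faces. By (II), it shows that $P(w,t)$ and $P(s,b)$ are locally uniformly bounded off the diagonal. We may therefore apply it again, to $P(s_m,\cdot)$ and $P(\cdot,t_m)$ for arbitrary sequences of chords. It follows that $P(s,t)$ is locally uniformly bounded off the diagonal, and that it changes by $o(1)$ when either label changes by $o(1)$.

By the Arzelà–Ascoli argument, a subsequence converges locally uniformly to a continuous real function of the labels $(x,\omega;y,\beta)$. By Corollary 6, this function has only the Fourier modes $\pm1$ in each of $\omega$ and $\beta$. The coefficient of $\bar\beta$ is holomorphic in $y$, and that of $\bar\omega$ is holomorphic in $x$. This proves (9) and the stated properties off the diagonal.

Now fix $x$, a small counterclockwise square $\gamma$ centred at $x$, and a polynomial $\psi$. Apply Lemmas 4 and 3(c), with the colours exchanged, to a primitive of $\psi$. We obtain white solutions $g$, in a disc containing $\gamma$, with
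$$g(t)=2\operatorname{Re}\big(\psi(z_t)\bar\omega_t\big)+o(1).$$

For a white face $w_0$ near $x$, consider the form $P(w_0,b)g(w)\eta_b\eta_w\,dz$ on edges. Its integral around $w_0$ is $g(w_0)$, and its integral around every other face in the disc is zero. The path $\hat\gamma$ winds once around $w_0$, so (7) gives
$$\sum_{t\in\gamma^m}P(w_0,t)\,g(t)\,|t|=g(w_0).$$
By linearity we may replace $w_0$ by a chord $s$ near $x$. Let its label tend to $(x,\omega)$, use (8) and (9), and compare the coefficients of $\bar\omega$:
$$\oint_\gamma F^{++}(x,y)\psi(y)\,dy+\overline{\oint_\gamma F^{-+}(x,y)\psi(y)\,dy}=\psi(x).$$
Replacing $\psi$ by $i\psi$ shows that the first integral is $\psi(x)$ and the second is zero.

Taking $\psi(y)=(y-x)^k$ for $k\ge0$ determines the principal parts at $y=x$, and they are as claimed. The Cauchy integral in $y$ over a fixed small circle shows that the extensions are jointly holomorphic. ∎

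## 6. Proof of the theorem

The hypotheses pass to subsequences. It therefore suffices to prove convergence along a subsequence on which Proposition 7 holds.

**Step 1: cumulants of increments converge.** Let $n\ge2$, and let $\gamma_1,\dots,\gamma_n$ be disjoint simple polygonal arcs in $\Omega$, with $\gamma_j$ running from $x_j$ to $y_j$. Let $Y_j$ be the increment of $\hbar$ between the endpoints of $\gamma_j^m$.

Decompose the permutations in (1) into cycles. The moment–cumulant formula shows that the joint cumulant of $1_{e_1},\dots,1_{e_n}$ is the part of (1) coming from the $n$-cycles $\lambda$. Extend $\hbar$ linearly along edges, so that $d\hbar=(1_e-\mathbb E1_e)\,dz/K(b,w)$. Multilinearity, followed by (7) in each variable, gives
$$\begin{aligned}\operatorname{cum}(Y_1,\dots,Y_n)&=(-1)^{n-1}\sum_\lambda\int_{\hat\gamma_1}\!\cdots\!\int_{\hat\gamma_n}\prod_jK^{-1}(w_j,b_{\lambda(j)})\,dz_j\\&=(-1)^{n-1}\sum_\lambda\ \sum_{s_1\in\gamma_1^m,\dots,s_n\in\gamma_n^m}\ \prod_jP(s_j,s_{\lambda(j)})\,|s_j|.\end{aligned}$$
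By (8) and (9), this converges to
$$\sum_{\sigma\in\{\pm\}^n}\int_{\gamma_1}\!\cdots\!\int_{\gamma_n}C^\sigma\prod_jdz_j^{[\sigma_j]},\qquad C^\sigma=(-1)^{n-1}\sum_\lambda\prod_jF^{\sigma_j\sigma_{\lambda(j)}}(z_j,z_{\lambda(j)}).\tag{10}$$
The $Y_j$ are centred, so every moment $\mathbb E\prod_{j\in S}Y_j$ converges too.

**Step 2: the limits are Gaussian.** For $n\ge3$ put $E^\sigma=C^\sigma$. For $n=2$ put
$$E^\sigma=C^\sigma-\frac1\pi\,\frac{\partial^2G(z_1,z_2)}{\partial z_1^{[\sigma_1]}\partial z_2^{[\sigma_2]}}.$$
We claim that, for distinct $z_2,\dots,z_n$, the function $E^\sigma$ has no singularity at $z_1=z_k$.

If $\sigma_1\ne\sigma_k$, this follows from Proposition 7 and the smoothness of $G(x,y)+\frac1{2\pi}\log|x-y|$. Otherwise, by conjugation, we may assume that $\sigma_1=\sigma_k=+$. Then the pole is at most simple:

- for $n\ge3$, each cycle has at most one factor linking $1$ and $k$;
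- for $n=2$, both terms have the same leading part $-\frac1{4\pi^2}(z_1-z_2)^{-2}$.

But $E^\sigma$ is symmetric in $z_1$ and $z_k$. So the regular function $(z_1-z_k)E^\sigma$ is antisymmetric, and it vanishes at $z_1=z_k$. This proves the claim.

Fix $\gamma_2,\dots,\gamma_n$ and integrate $\sum_\sigma E^\sigma\prod_jdz_j^{[\sigma_j]}$ over them. The result has the form $A(z_1)\,dz_1+\overline{A(z_1)}\,d\bar z_1$, with $A$ holomorphic in all of $\Omega$. Since $\Omega$ is simply connected, it equals $du$ for a harmonic function $u$ on $\Omega$.

Any two distinct points $x_1,y_1\in\Omega$ off the fixed arcs can be joined by an arc $\gamma_1$ avoiding them. By (10),
$$u(y_1)-u(x_1)=\lim_m\operatorname{cum}(Y_1,\dots,Y_n)-\frac{\mathbf 1_{n=2}}\pi\big[G(y_1,y_2)-G(y_1,x_2)-G(x_1,y_2)+G(x_1,x_2)\big].\tag{11}$$

Let $x_1$ and $y_1$ approach $\partial\Omega$. The Green function terms tend to zero. The cumulant is a linear combination of products of moments. In each product, the factor containing $Y_1$ is small by (III), and the other factors converge by Step 1 to limits that do not depend on $x_1,y_1$.

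Thus the oscillation of $u$ on $\{z\in\Omega:\operatorname{dist}(z,\partial\Omega)<d\}$ tends to zero as $d\to0$. By the maximum principle, $u$ is constant, so both sides of (11) vanish. Only pairings survive in the moment–cumulant formula, and we obtain
$$\sum_{z_j\in\{x_j,y_j\}}(-1)^{\#\{j:\,z_j=x_j\}}\Big[H_{m,n}(z_1^m,\dots,z_n^m)-\pi^{-n/2}G_n(z_1,\dots,z_n)\Big]\longrightarrow0.\tag{12}$$
This holds for any $2n$ distinct points $x_j,y_j\in\Omega$ and any approximating vertices, because the pairs can always be joined by disjoint simple polygonal arcs.

**Step 3: from increments to values.** Fix $\varepsilon>0$, and set $y_j=v_j$ and $y_j^m=v_j^m$. Choose $x_1,\dots,x_n$ one at a time, each distinct from all points already fixed. Take $x_k$ so close to $\partial\Omega$ that every bracket in (12) with $z_k=x_k$, and $z_j=y_j$ for all $j>k$, is at most $\varepsilon$ in absolute value for large $m$. This is possible by (III) and the boundary behaviour of $G$, since the other arguments are already fixed.

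This covers every bracket except the one with all $z_j=v_j$. Hence (12) gives
$$\limsup_m\big|H_{m,n}(v_1^m,\dots,v_n^m)-\pi^{-n/2}G_n(v_1,\dots,v_n)\big|\le2^n\varepsilon .$$
As $\varepsilon$ is arbitrary, the correlations converge. The approximating vertices were also arbitrary, and $G_n$ is continuous off the diagonals. By compactness, the convergence is therefore uniform when the points stay away from each other and from $\partial\Omega$. ∎

## References

[B] M. Basok, *Kenyon's identities for the height function and compactified free field in the dimer model*, arXiv:2511.03804.

[BCLR] M. Basok, D. Chelkak, B. Laslier, M. Russkikh, *Harmonic functions on Tutte embeddings and linearized Monge–Ampère equation*, arXiv:2511.06587.

[BLR] M. Basok, B. Laslier, M. Russkikh, *T-embeddings as stationary measures on T-graphs*, arXiv:2610.24180.

[CD] D. Chelkak, Z. Deiman, *Domino tilings of black-and-white Temperleyan cylinders*, arXiv:2601.13332.

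[CLR] D. Chelkak, B. Laslier, M. Russkikh, *Dimer model and holomorphic functions on t-embeddings of planar graphs*, Proc. London Math. Soc. 126 (2023); arXiv:2001.11871.

[CLR2] D. Chelkak, B. Laslier, M. Russkikh, *Bipartite dimer model: perfect t-embeddings and Lorentz-minimal surfaces*, arXiv:2109.06272.

[K97] R. Kenyon, *Local statistics of lattice dimers*, Ann. Inst. H. Poincaré Probab. Statist. 33 (1997), 591–618.

[K00] R. Kenyon, *Conformal invariance of domino tiling*, Ann. Probab. 28 (2000), 759–795.

[K08] R. Kenyon, *Height fluctuations in the honeycomb dimer model*, Comm. Math. Phys. 281 (2008), 675–709.

[KLRR] R. Kenyon, W. Y. Lam, S. Ramassamy, M. Russkikh, *Dimers and circle patterns*, Ann. Sci. Éc. Norm. Supér. 55 (2022); arXiv:1810.05616.

[KS] R. Kenyon, S. Sheffield, *Dimers, tilings and trees*, J. Combin. Theory Ser. B 92 (2004), 295–317.

[M] R. Mahfouf, *Crossing estimates for the Ising model on general s-embeddings*, arXiv:2309.08470.
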